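\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\<{\langle}\def\>{\rangle}
\def\e{\varepsilon}\def\1{\mathbf 1}\def\L{\Lambda}

\title{\bf Quasi-Linear Stochastic Partial Differential Equations with Time-Fractional Derivatives and Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_t^\beta X+A(t,X)=\partial_t^\gamma\int_0^tB(s,X)\,dW$ for a monotone operator $A$ on a Gelfand triple, in the whole range $\gamma<\beta+\frac12$ in which Liu, R\"ockner and da Silva solved it for additive noise. We extend their existence and uniqueness theorem to noise with a scalar linear multiplicative part, with no further assumption on $A$ or on the triple. For nonlinear noise we construct martingale solutions, and we show that uniqueness can fail whenever $\gamma>\frac{1+\beta}2$, even for linear noise in the plane. For $p$-Laplace equations with nonlinear noise which is white in time ($\gamma=1$), we nevertheless prove well-posedness, $L^1$-contraction and comparison for all $\beta>\frac12$.
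\end{abstract}

\section{Introduction}

Derivatives of non-integer order are a standard way of putting memory into an evolution equation. They describe particles which are trapped for long random times \cite{MK}, and fluids in porous media whose permeability depends on the past \cite{C99}. The basic operator is the Caputo derivative
$$\partial_t^\beta u(t)=\frac1{\Gamma(1-\beta)}\frac d{dt}\int_0^t(t-s)^{-\beta}(u(s)-u(0))\,ds,\qquad 0<\beta<1 .$$
Putting it in place of $\partial_t$ in the heat equation gives the subdiffusion equation. The variational theory of such equations and their quasi-linear relatives, among them the porous medium and $p$-Laplace equations, are studied in \cite{JP04,VZ15,WWZ,Za09}.

Stochastic versions with a linear principal part are by now well understood. We refer to \cite{CKK,KKL} for the Sobolev space theory, to \cite{CHN} for random field solutions and to \cite{TH} for maximal regularity. These works rest on estimates for a linear solution operator.

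This paper is about the quasi-linear equation
\begin{equation}\label{SDE}
\partial_t^\beta(X(t)-x)+A(t,X(t))=\partial_t^\gamma\int_0^tB(s,X(s))\,dW(s),\qquad 0<t<T,
\end{equation}
where $A$ is monotone and coercive on a Gelfand triple $V\subseteq H\subseteq V^*$. The noise enters the solution through the kernel $t^{\beta-\gamma}$, which is square integrable exactly when $\gamma<\beta+\frac12$. Liu, R\"ockner and da Silva \cite{LRS18} proved existence and uniqueness in this range, for $\gamma\le1$ and $x\in V$, when $B$ does not depend on $X$ and the stochastic convolution is $V$-valued. In \cite{LRS21} they treated general kernels and weakly monotone $A$, again for additive noise. Multiplicative noise was left for future work in \cite{LRS18}.

The difficulty is the following. Testing with $X$ controls $\frac\beta2$ time derivatives of $X$, while the stochastic convolution has only $\beta-\gamma+\frac12$. So for $\gamma>\frac{1+\beta}2$ the noise is too rough for the energy method, and the usual It\^o correction is infinite. This range contains the case $\gamma=1$ of ordinary white-in-time forcing. We prove four results.
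\begin{enumerate}
\item For all $\gamma<\beta+\frac12$ and $x\in H$, equation \eqref{SDE} has a unique solution if the noise is the sum of an additive and a scalar linear multiplicative term. The assumptions on $A$ and $V$ are those of \cite{LRS18} (Theorem \ref{Th1}).
\item For all $\gamma<\beta+\frac12$, martingale solutions exist for nonlinear $V$-valued noise of linear growth, if $V$ is $2$-smooth and compactly embedded in $H$ (Theorem \ref{Th2}).
\item The natural conjecture that uniqueness holds for all Lipschitz $V$-valued noise is false. For every $\gamma\in(\frac{1+\beta}2,\beta+\frac12)$ it fails in $\R^2$ with a linear $B$ (Theorem \ref{Th3}).
\item For $\gamma=1$ and all $\beta>\frac12$, equations of $p$-Laplace type with nonlinear noise $\sigma(X)\,dW$ are well posed, $L^1$-contractive and order preserving (Theorem \ref{Th5}).
\end{enumerate}
We do not settle uniqueness for nonlinear noise in the porous medium equation, nor in the $p$-Laplace equation with $\gamma\neq1$.

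The idea behind the first and last results is to divide the difference $Z$ of two solutions by a positive scalar process $z$ which, on small time scales, is driven by the same linear noise as $Z$. For $\beta=\gamma=1$ this is the rescaling by a stochastic exponential, see e.g.\ \cite{BR15}. With memory the noise does not disappear. However, up to terms of mean zero, what remains is quadratic in the increments of $Z/z$, and the dissipation of $\partial_t^\beta$ dominates it whenever $\gamma<\beta+\frac12$. The algebra is that of Doob's $h$-transform and of relative entropies \cite{MMP}, combined with the convexity identity for non-local time derivatives (cf.\ \cite{VZ15}).

For scalar stochastic Volterra equations, comparison principles were obtained by splitting methods in \cite{Al,CF}, and our fourth result is an analogue for degenerate parabolic equations. Non-uniqueness for scalar Volterra equations with H\"older diffusion coefficients was recently proved in \cite{XZ}. In our example the diffusion coefficient is linear and the cause lies in the monotone drift.

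Section 2 contains the abstract results and their proofs. Section 3 treats the porous medium and $p$-Laplace equations.

\section{Main Results}

Let $V\subseteq H\equiv H^*\subseteq V^*$ be a Gelfand triple, with $H$ a separable real Hilbert space and $V$ a reflexive Banach space. We write $\|\cdot\|$ for the norm of $H$, and $\<\cdot,\cdot\>$ for both its inner product and the dualization. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, over a stochastic basis with normal filtration $(\mathcal F_t)$. Throughout,
$$0<\beta<1,\qquad 0<\gamma<\beta+\tfrac12,\qquad T<\infty .$$
All processes are progressively measurable. Unless stated otherwise, functions of time vanish for $t<0$. We put
$$g_\lambda(t):=\frac{t^{\lambda-1}}{\Gamma(\lambda)},\qquad K:=g_{1+\beta-\gamma},\qquad I_J[\Phi](t):=\int_0^tJ(t-s)\Phi(s)\,dW(s).$$

Let $\alpha>1$ and $\alpha'=\frac\alpha{\alpha-1}$. We assume that $A:[0,T]\times\Omega\times V\to V^*$ is progressively measurable and satisfies the following, with constants $c_0,C>0$ and a process $f_0\ge0$ having paths in $L^1(0,T)$.
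\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $s\mapsto\<A(t,v_1+sv_2),v\>$ is continuous.
\item[$(H2)$] (Monotonicity) $\<A(t,v_1)-A(t,v_2),v_1-v_2\>\ge0$.
\item[$(H3)$] (Coercivity) $\<A(t,v),v\>\ge c_0\|v\|_V^\alpha-f_0(t)$.
\item[$(H4)$] (Growth) $\|A(t,v)\|_{V^*}\le f_0(t)^{1/\alpha'}+C\|v\|_V^{\alpha-1}$.
\end{enumerate}
We often write $A(X)$ for $A(\cdot,X(\cdot))$, and likewise $B(X)$.

\begin{defn}
A solution of \eqref{SDE} is a process $X$ with $X\in L^\alpha(0,T;V)\cap L^2(0,T;H)$ and $B(X)\in L^2(0,T;L_{HS}(U;H))$ a.s., such that
$$X=x-g_\beta*A(X)+I_K[B(X)]\quad\text{in }V^*,\quad dt\otimes\P\text{-a.e.}$$
A martingale solution is a solution on some stochastic basis.
\end{defn}

We first consider noise of the form
\begin{equation}\label{affine}
B(t,v)u=B_0(t)u+\<b(t),u\>_U\,v ,
\end{equation}
where $B_0\in L^2(\Omega\times[0,T];L_{HS}(U;H))$ and $b$ is a bounded $U$-valued process. Let $F\in L^2(\Omega\times[0,T];H)$ be the solution of the linear equation $F=I_K[B(F)]$. Here and below, Lipschitz equations of this kind are solved by the contraction principle with a weight $e^{-\lambda t}$.

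\begin{thm}\label{Th1}
Suppose that $A$ satisfies $(H1)$--$(H4)$, that $B$ is given by \eqref{affine}, and that $F\in L^\alpha(0,T;V)$ a.s. Then for every $x\in H$ equation \eqref{SDE} has a unique solution $X$. The map $x\mapsto X\in L^2(0,T;H)$ is continuous in probability.
\end{thm}

\begin{rem}\label{R1}
$(i)$ For $b=0$ we recover the existence and uniqueness theorem for additive noise in \cite{LRS18}. The hypothesis on $F$ is stated there as $F\in V$ a.e. The integrability is needed for $A(t,\cdot+F(t))$ to satisfy $(H3)$ and $(H4)$, and it follows from the conclusion of that theorem.

$(ii)$ The hypothesis on $F$ is void if $B_0=0$. It holds if $B_0(t)u=\sum_{i\le n}\<u_i(t),u\>_Ue_i$ with $e_i\in V$ and bounded $u_i$, because then $F=\sum F_ie_i$ with scalar processes $F_i$ having all moments. By \eqref{BDG} below, it also holds if $V$ is $2$-smooth and $B_0$ is bounded in the space of radonifying operators from $U$ to $V$.

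$(iii)$ A forcing term in $L^{\alpha'}(0,T;V^*)$ can be absorbed into $A$.
\end{rem}

We approximate $\partial_t^\beta$ by the truncated Marchaud derivative
$$D_\e u(t):=\int_\e^\infty(u(t)-u(t-a))\,\nu(a)\,da,\qquad \nu(a):=\frac{\beta\,a^{-1-\beta}}{\Gamma(1-\beta)} .$$
By \cite[\S6.1]{SKM}, $D_\e g_\beta=\mu_\e:=\e^{-1}\mu(\cdot/\e)$, where $\mu(t)=\frac{\sin\pi\beta}{\pi t}(t^\beta-(t-1)_+^\beta)$ is a probability density on $(0,\infty)$. Hence, for Banach space valued $f\in L^q(0,T)$ with $1\le q<\infty$,
\begin{equation}\label{March}
D_\e(g_\beta*f)=\mu_\e*f\to f\quad\text{in }L^q\text{ as }\e\to0 .
\end{equation}

Fix $\eta>0$ with $2\eta\le\min\{\beta-\gamma+\frac12,\frac\beta2\}$, and a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $\ell\in(0,1]$ put $K^\ell:=K\chi(\cdot/\ell)$. Uniformly in $\ell$, the kernels $J\in\{K,K^\ell\}$ satisfy
\begin{equation}\label{J}
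|J^{(i)}(t)|\le Ct^{2\eta-\frac12-i}\quad(i=0,1,2),\qquad \|J-J(\cdot-a)\|_{L^2(0,T)}\le Ca^{2\eta},
\end{equation}
for $t,a\in(0,T]$. Let $\mathcal D:=\{2^{-j}T:j\ge1\}$. For $s\in\mathcal D$, let $|J|_s$ be the sum of the supremum norm and the total variation of $J$ on $(s,2s]$.

\begin{lem}\label{L1}
For $J\in\{K,K^\ell\}$ and $s\in\mathcal D$ we have $|D_\e J|_s\le Cs^{2\eta-\frac12}(s\vee\e)^{-\beta}$.
\end{lem}
\begin{proof}
Let $t\in(s,2s]$. For $a\le s/2$ and $i=0,1$, \eqref{J} gives $|J^{(i)}(t)-J^{(i)}(t-a)|\le Ca\,s^{2\eta-\frac32-i}$. So the range $\e<a\le s/2$, which is empty unless $\e<s$, contributes at most $Cs^{2\eta-\frac12-\beta}$. The remaining part is $J\int\nu_1-J*\nu_1$, with $\nu_1=\nu\1_{(\e\vee(s/2),\infty)}$. Here $\int\nu_1\le C(s\vee\e)^{-\beta}$, the supremum and variation of $\nu_1$ are at most $C(s\vee\e)^{-1-\beta}$, and $\|J\|_{L^1(0,2s)}\le Cs^{2\eta+\frac12}$.
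\end{proof}

We now construct the weight $z$. Let $M:=\int_0^\cdot\<b,dW\>_U$, let $\Theta$ be the nearest point projection of $\R$ onto $[\frac12,\frac32]$, and let $R\ge1$. Define $z$ on $[0,T]$ as the solution of
$$z=\Theta\big(1+(K-K^\ell)*(z\,dM)\big),$$
and put $z=1$ elsewhere. Let $\tau\le T$ be the first time $t$ at which the $(\frac12-\eta)$-H\"older seminorm of $\int_0^\cdot z\,dM$ on $[0,t]$ reaches $R$, and let $m:=\int_0^{\cdot\wedge\tau}z\,dM$. As $z$ and $b$ are bounded, Kolmogorov's criterion gives
\begin{equation}\label{tau}
\P(\tau<T)\le C/R .
\end{equation}
Up to Proposition \ref{P1}, all constants are independent of $R$, $\ell$ and $\e$. Integration by parts shows that for any kernel $J$
\begin{equation}\label{path}
|(J\1_{(s,2s]})*dm|\le CR\,s^{\frac12-\eta}|J|_s .
\end{equation}
Since $K-K^\ell$ vanishes beyond $2\ell$, summation over $s\in\mathcal D$ gives $|(K-K^\ell)*dm|\le CR\ell^\eta$. So if $R\ell^\eta$ is small, $\Theta$ is inactive on $[0,\tau]$. On this interval, by the stochastic Fubini theorem,
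\begin{equation}\label{Dz}
D_\e z=k_\e*dm-r_\e,\qquad k_\e:=D_\e K,\quad r_\e:=(D_\e K^\ell)*dm .
\end{equation}
As $D_\e K^\ell$ vanishes on $(0,\ell]$, Lemma \ref{L1} and \eqref{path} give $|r_\e|\le CR\ell^{\eta-\beta}$.

Let $\mathcal H$ be the space of processes $v\in L^2(\Omega\times\R;H)$ vanishing outside $[0,\tau]$. With $\psi(t):=e^{-t/\ell}$ and $\e\ge0$, put
$$\|v\|_\psi^2:=\E\int_\R\psi\|v\|^2dt,\quad \omega(a):=\|v-v(\cdot-a)\|_\psi^2,\quad [v]_\e^2:=\ell^{-\beta}\|v\|_\psi^2+\int_\e^\infty\omega\,\nu\,da .$$
Since $\psi$ decreases, $\omega\le4\|v\|_\psi^2$, and $\omega(a)\le2\omega(a')+2\omega(a'-a)$ for $a<a'$. Averaging over $a'\in[3s,4s]$ we get
\begin{equation}\label{mod}
\omega^*(s):=\sup_{a\le2s}\omega(a)\le\frac4s\int_s^{4s}\omega\,da\le Cs^\beta[v]_\e^2\qquad\text{for }s\ge\e .
\end{equation}
The following estimate takes the place of It\^o's formula.

\begin{prp}\label{P1}
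If $R\ell^\eta$ is small enough, then for $0<\e\le\ell$ the quadratic form
$$Q_\e(v):=2\,\E\int_0^T\psi\,\big\<v,\,D_\e(zv)-k_\e*(v\,dm)\big\>\,dt,\qquad v\in\mathcal H,$$
satisfies $C^{-1}[v]_\e^2\le Q_\e(v)\le C[v]_\e^2$.
\end{prp}
\begin{proof}
Expanding the square, one checks that for $t\in\R$
$$2\<v,D_\e(zv)\>=D_\e(z\|v\|^2)+\int_\e^\infty z(t-a)\|v(t)-v(t-a)\|^2\nu(a)\,da+\|v\|^2D_\e z .$$
Multiply by $\psi$ and integrate over $\Omega\times\R$. The first term on the right gives $c_\e\E\int\psi z\|v\|^2dt$, where $c_\e=\int_\e^\infty(1-e^{-a/\ell})\nu(a)\,da$ is comparable to $\ell^{-\beta}$. As $\frac12\le z\le\frac32$, the first two terms together are comparable to $[v]_\e^2$. By \eqref{Dz}, the rest of $Q_\e(v)$ is
$$-\E\int_0^T\psi\,(r_\e\|v\|^2+N)\,dt,\qquad N:=2\<v,k_\e*(v\,dm)\>-\|v\|^2\,k_\e*dm .$$
It suffices to bound this by $CR\ell^\eta[v]_\e^2$. For the term with $r_\e$ this is clear.

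Write $N=\sum_{s\in\mathcal D}N_s$, where $N_s=2\<v,I_1\>-\|v\|^2I_0$ and
$$I_1(t)=\int_{t-2s}^{t-s}k_\e(t-t')v(t')\,dm(t'),\qquad I_0(t)=\int_{t-2s}^{t-s}k_\e(t-t')\,dm(t').$$
With $\bar v(t):=v(t-2s)$ we have
$$N_s=\big(2\<\bar v,I_1\>-\|\bar v\|^2I_0\big)+2\<v-\bar v,\,I_1-\bar vI_0\>-\|v-\bar v\|^2I_0 .$$
The first bracket has mean zero, because $\bar v(t)$ is $\mathcal F_{t-2s}$-measurable. For the same reason It\^o's isometry applies to $I_1-\bar vI_0$, and gives
$$\E\int_0^T\psi\|I_1-\bar vI_0\|^2dt\le C\int_s^{2s}k_\e(a)^2\,\omega(2s-a)\,da\le Cs\,|k_\e|_s^2\,\omega^*(s).$$
We bound $I_0$ by \eqref{path} and use Lemma \ref{L1}. This yields
$$\Big|\E\int_0^T\psi N_s\,dt\Big|\le CR\,s^{\frac12-\eta}|k_\e|_s\,\omega^*(s)\le CR\,s^\eta(s\vee\e)^{-\beta}\omega^*(s).$$
For $s\le\ell$ the right-hand side is at most $CRs^\eta[v]_\e^2$, by \eqref{mod} at $s\vee\e$. For $s>\ell$ it is at most $CRs^{\eta-\beta}\|v\|_\psi^2$. Both geometric sums are bounded by $CR\ell^\eta[v]_\e^2$.
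\end{proof}

From now on we fix $\ell=\ell(R)$ as in Proposition \ref{P1}. The space $\mathcal E:=\{v\in\mathcal H:[v]_0<\infty\}$ is a Hilbert space. On it $Q:=\limsup_{\e\to0}Q_\e$ is convex and comparable to $[\,\cdot\,]_0^2$. Hence $Q$ is continuous, and so weakly lower semicontinuous.

\begin{lem}\label{L2}
Let $\tau'\le\tau$ be a stopping time, $x\in H$, and suppose that
$$Z=x+g_\beta*(f_1+f_2)+K*(Z\,dM)\quad\text{on }[0,\tau'].$$
Assume that on $[0,\tau']$, with respect to $dt\otimes\P$, we have $Z,f_2\in L^2(H)$, $f_1\in L^{\alpha'}(V^*)$, and either $Z\in L^\alpha(V)$ or $f_1=0$. Then $v:=\1_{[0,\tau']}Z/z$ belongs to $\mathcal E$ and
\begin{equation}\label{energy}
Q(v)=2L_x(v)+2\,\E\int_0^{\tau'}\frac\psi z\<f_1+f_2,Z\>\,dt ,
\end{equation}
where $L_x(v):=\E\int_0^T\psi\,g_{1-\beta}\<x,v\>\,dt$ satisfies $|L_x(v)|\le C\|x\|\,[v]_0$ on $\mathcal E$.
\end{lem}
\begin{proof}
Put $g^\e(t):=\int_{t\vee\e}^\infty\nu=g_{1-\beta}(t\vee\e)$. Applying $D_\e$ to the equation gives
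$$D_\e(zv)-k_\e*(v\,dm)=g^\e x+\mu_\e*(f_1+f_2)\quad\text{on }[0,\tau'].$$
Since $v(t-a)=0$ for $a>t$, we have $\E\int\psi g^\e\|v\|^2dt\le[v]_\e^2$. Hence $\E\int\psi g^\e|\<x,v\>|\,dt\le C\|x\|[v]_\e$. By Proposition \ref{P1}, $[v]_\e$ stays bounded as $\e\to0$. We pass to the limit using \eqref{March} and dominated convergence.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th1}.}
The operator $A(t,\cdot+F(t))$ satisfies $(H1)$--$(H4)$, with $f_0$ replaced by $C(f_0+\|F\|_V^\alpha)$. Passing to $X-F$, we may therefore assume that $B_0=0$.

\emph{Uniqueness.} Let $X,Y$ be solutions on a stochastic interval $[0,\tau'']$, with initial values $x,y$. Let $\tau'$ be the minimum of $\tau$, $\tau''$ and the first time at which the integral of $f_0+\|X\|_V^\alpha+\|Y\|_V^\alpha+\|X-Y\|^2$ reaches $n$. Lemma \ref{L2} for $Z=X-Y$ and $(H2)$ give $Q(v)\le2L_{x-y}(v)$, so $[v]_0\le C\|x-y\|$. Letting $n\to\infty$,
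$$\E\int_0^{\tau\wedge\tau''}\|X-Y\|^2dt\le C_R\|x-y\|^2 .$$
With \eqref{tau}, this proves uniqueness on every stochastic interval and the continuity in $x$.

\emph{Existence.} Let $\tau':=\tau\wedge\inf\{t:\int_0^tf_0\ge R\}$. By the Browder--Minty theorem \cite[Theorem 26.A]{Z90}, $\mathcal J_n:=(I+\frac1nA(t,\cdot))^{-1}$ maps $H$ into $V$. It is a contraction on $H$, and it is progressively measurable as the limit of its Galerkin approximations. So $A_n:=n(I-\mathcal J_n)=A\circ\mathcal J_n$ is Lipschitz on $H$, and $\|A_n(t,0)\|^2\le nf_0(t)$ by $(H3)$. Let $X_n\in L^2(\Omega\times[0,T];H)$ solve
$$X_n=x-g_\beta*(\1_{[0,\tau']}A_n(X_n))+K*(X_n\,dM).$$
Put $Y_n:=\mathcal J_nX_n$ and $v_n:=\1_{[0,\tau']}X_n/z$. Lemma \ref{L2} gives
\begin{equation}\label{yos}
Q(v_n)+2\,\E\int_0^{\tau'}\frac\psi z\Big(\<A(Y_n),Y_n\>+n\|X_n-Y_n\|^2\Big)dt=2L_x(v_n).
\end{equation}
By $(H3)$ and $(H4)$, along a subsequence $v_n\rightharpoonup v$ in $\mathcal E$, and on $[0,\tau']$
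$$X_n-Y_n\to0\text{ in }L^2(H),\quad Y_n\rightharpoonup X:=zv\text{ in }L^\alpha(V),\quad A(Y_n)\rightharpoonup\bar A\text{ in }L^{\alpha'}(V^*).$$
Bounded linear maps are weakly continuous, so $X=x-g_\beta*\bar A+K*(X\,dM)$ on $[0,\tau']$. We compare \eqref{energy} for $X$ with \eqref{yos}. The lower semicontinuity of $Q$ gives
$$\limsup_n\E\int_0^{\tau'}\frac\psi z\<A(Y_n),Y_n\>\,dt\le L_x(v)-\tfrac12Q(v)=\E\int_0^{\tau'}\frac\psi z\<\bar A,X\>\,dt .$$
The weight $\psi/z$ is positive, so $(H2)$ implies $\E\int_0^{\tau'}\frac\psi z\<\bar A-A(w),X-w\>\,dt\ge0$ for all $w\in L^\alpha(V)$. Taking $w=X-\lambda w'$ and letting $\lambda\downarrow0$, we get $\bar A=A(X)$ from $(H1)$.

By uniqueness, the solutions obtained for $R=1,2,\dots$ agree on their common intervals. Since $\P(\tau'=T)\to1$ as $R\to\infty$, they combine to a solution on $[0,T]$. \qed

\bigskip
We turn to nonlinear noise. Let $\alpha\ge2$, let $V$ be $2$-smooth, and let $\mathcal R(U;V)$ be the space of radonifying operators. Then $\E\|\int\Phi\,dW\|_V^\alpha\le C\,\E(\int\|\Phi\|_{\mathcal R}^2ds)^{\alpha/2}$, see \cite{NVW}. By H\"older's inequality,
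\begin{equation}\label{BDG}
\E\int_0^t\|I_J[\Phi]\|_V^\alpha\,ds\le C\|J\|_{L^2(0,T)}^{\alpha-2}\int_0^tJ(t-s)^2\,\E\int_0^s\|\Phi\|_{\mathcal R}^\alpha\,ds'\,ds .
\end{equation}
We assume that $B:[0,T]\times V\to\mathcal R(U;V)$ is measurable and satisfies the following.
\begin{enumerate}
\item[$(B1)$] (Growth) $\|B(t,v)\|_{\mathcal R}\le C(1+\|v\|_V)$.
\item[$(B2)$] (Continuity) If $v_n,v\in V$, $\|v_n-v\|\to0$ and $\<A(t,v_n)-A(t,v),v_n-v\>\to0$, then $B(t,v_n)\to B(t,v)$ in $L_{HS}(U;H)$.
\end{enumerate}

\begin{thm}\label{Th2}
Let $\alpha\ge2$, and let $V$ be $2$-smooth and compactly embedded in $H$. Suppose that $A$ and $f_0$ are deterministic, and that $(H1)$--$(H4)$, $(B1)$ and $(B2)$ hold. Then for every $x\in H$ equation \eqref{SDE} has a martingale solution. Every solution satisfies
\begin{equation}\label{apriori}
\E\int_0^T\|X\|_V^\alpha\,dt<\infty,\qquad \E\int_0^T\|X(t)-X(t-a)\|^2dt\le Ca^{4\eta}\quad(0<a\le T).
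\end{equation}
If pathwise uniqueness holds, then a solution exists on every stochastic basis.
\end{thm}
\begin{proof}
\textbf{Step 1}: The deterministic solution map. For $F\in L^\alpha(0,T;V)$ let $X=\mathcal S(F)$ solve $X=x+F-g_\beta*A(X)$. By Theorem \ref{Th1} for the operator $A(t,\cdot+F(t))$, the map $\mathcal S$ is well defined and non-anticipating. We apply Lemma \ref{L2} to $X-F$ with $b=0$, $R=1$ and trivial $\Omega$, so that $z=1$ and $\tau=T$. With $(H3)$, $(H4)$ and Young's inequality we obtain
\begin{equation}\label{det}
\big[(X-F)\1_{[0,t]}\big]_0^2+\int_0^t\|X\|_V^\alpha\,ds\le C\Big(1+\int_0^t\|F\|_V^\alpha\,ds\Big).
\end{equation}
Now let $X$ be a solution of \eqref{SDE} and $F=I_K[B(X)]$. Stop when $\int_0^t\|X\|_V^\alpha$ reaches $n$, and let $u(t)$ be the expectation of the stopped integral. By \eqref{det}, \eqref{BDG} and $(B1)$ we have $u\le C+CK^2*u$. Gronwall's lemma gives the first bound in \eqref{apriori}. The second follows for $X-F$ from \eqref{det} and \eqref{mod}, and for $F$ from \eqref{J} and \eqref{BDG}.

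\textbf{Step 2}: Continuity of $\mathcal S$. Put
$$\|F\|_{\mathcal W}^\alpha:=\|F\|_{L^\alpha(0,T;V)}^\alpha+\int_0^Ta^{-1-\alpha\eta}\|F-F(\cdot-a)\|^\alpha_{L^\alpha(0,T;V)}\,da .$$
Closed balls of this norm are compact in $L^2(0,T;H)$, see \cite{Si}. Let $F_n\to F$ in $L^2(0,T;H)$ within such a ball, and let $X_n=\mathcal S(F_n)$, $X=\mathcal S(F)$. We claim that $X_n\to X$ in $L^2(0,T;H)$ and $B(X_n)\to B(X)$ in $L^2(0,T;L_{HS})$.

Let $E_n:=F_n-F$ and $E_n^\e:=\frac1\e\int_0^\e E_n(\cdot-a)\,da$. Then $\|E_n-E_n^\e\|_{L^\alpha(V)}\le C\e^\eta$. Moreover $E_n^\e=g_\beta*e_n$, where $e_n=g_{1-\beta}*\partial_tE_n^\e\to0$ in $L^2(H)$ for fixed $\e$. Apply Lemma \ref{L2} to
$$Z:=X_n-X-(E_n-E_n^\e)=g_\beta*\big(e_n-A(X_n)+A(X)\big).$$
With $d_n:=\<A(X_n)-A(X),X_n-X\>\ge0$, we get
$$\|Z\|_{L^2(H)}^2+\int_0^Td_n\,dt\le C\e^\eta+C\|e_n\|_{L^2(H)}^2 .$$
Hence $X_n\to X$ in $L^2(H)$ and $d_n\to0$ in $L^1(0,T)$. By $(H3)$ and $(H4)$ we have $\|X_n\|_V^\alpha\le C(d_n+\|X\|_V^\alpha+f_0)$, so $\|B(X_n)\|_{HS}^2$ is uniformly integrable. The claim follows from $(B2)$, applied along a.e.\ convergent subsequences.

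\textbf{Step 3}: Approximation. Since $K^h=0$ on $[0,h]$, the system
$$F_h=I_{K^h}[B(X_h)],\qquad X_h=\mathcal S(F_h)$$
can be solved successively on intervals of length $h$. As in Step 1, $\E\|F_h\|_{\mathcal W}^\alpha\le C$. So the laws of $(F_h,W)$ are tight in $L^2(0,T;H)\times C([0,T];U_1)$, where $U\subset U_1$ is a Hilbert--Schmidt embedding. By Skorokhod's theorem there are $h_n\to0$ and copies $(F_n,W_n)$ which converge a.s.\ to some $(F,W)$. Each $W_n$ is a Wiener process for the filtration generated by $(F_n,W_n)$, and the same holds in the limit.

The norms $\|F_n\|_{\mathcal W}$ are bounded in probability. So Step 2 shows that $B(\mathcal SF_n)\to B(\mathcal SF)$ in $L^2(0,T;L_{HS})$ in probability. By \cite[Lemma 2.1]{DGT}, this and the convergence of $W_n$ imply that $M_n:=\int_0^\cdot B(\mathcal SF_n)\,dW_n$ converges to $\int_0^\cdot B(\mathcal SF)\,dW$ in $L^2(0,T;H)$ in probability. Passing to the limit in $1*F_n=K^{h_n}*M_n$ gives $F=I_K[B(\mathcal SF)]$. Thus $\mathcal S(F)$ is a solution.

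Finally, assume pathwise uniqueness. The same argument for triples $(F_h,F_{h'},W)$ shows that every limit law of $(F_h,F_{h'})$, as $h,h'\to0$, is carried by the diagonal. By \cite[Lemma 1.1]{GK}, this implies that $F_h$ converges in probability on the original basis, and the limit gives a solution there.
\end{proof}

The next result shows that the scalar in \eqref{affine} cannot be replaced by a matrix, and that uniqueness cannot be added to Theorem \ref{Th2}.

\begin{thm}\label{Th3}
Let $\frac{1+\beta}2<\gamma<\beta+\frac12$, $V=H=\R^2$, $U=\R$, $T=1$ and $B(y,\zeta)=(0,y)$. There is a deterministic continuous $A$ which satisfies $(H1)$--$(H4)$ with $\alpha=2$ and $A(t,0)=0$, such that \eqref{SDE} with $x=0$ has, besides $X=0$, a martingale solution which is a.s.\ not the zero path.
\end{thm}
\begin{proof}
We have $\theta:=\beta-\gamma+\frac12\in(0,\frac\beta2)$. So we can choose $N>1$ and $\lambda,\e,q>0$ with
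$$N\theta+2\e\le\lambda\le N(\beta-\theta)-\beta-2\e,\qquad q>\beta+\lambda .$$
Put $\varphi(t)=t^q$, $r(t)=t^{q+\lambda}$ and $c(t)=\partial_t^\beta\varphi(t)=c_qt^{q-\beta}$. Let $S\in C_c^\infty(\R)$ satisfy $S(s)=s$ on $[-1,1]$. Let $P:\R\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ outside $(-1,1)$. Let $G''=|S''|$ and $j''=\|S\|_\infty|P''|$, with $G'(0)=j'(0)=0$. The function
$$L(t,y,\zeta):=c\varphi\,\big[S(y/\varphi)P(\zeta/r)+j(\zeta/r)-G(y/\varphi)\big]$$
is concave in $y$ and convex in $\zeta$. Hence $A^0:=(-\partial_yL,\partial_\zeta L)$ is monotone. It vanishes at the origin and satisfies $|A^0|\le Ct^{q-\beta-\lambda}$. Let $A:=A^0+I-\Pi$, where $\Pi$ is the projection onto $[-1,1]^2$. Then $A$ has the stated properties, and
$$A_1(t,y,\zeta)=-c(t)P(\zeta/r(t))\qquad\text{for }|y|\le\varphi(t).$$

By Theorem \ref{Th2} there is a martingale solution $X=(y,\zeta)$, with $x=0$, of the equation with the modified noise coefficient $(0,y\vee\frac\varphi2)$. For given $\zeta$, the equation for $y$ is monotone and so has at most one solution. Therefore
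$$y=g_\beta*\big(cP(\zeta/r)\big)\in[0,\varphi].$$
It follows that $\kappa:=y\vee\frac\varphi2$ is $\beta$-H\"older continuous on $[0,t]$ with constant $Ct^{q-\beta}$. Gronwall's lemma gives $\E|\zeta(t)|\le Ct^{q-\lambda}$, whence $\E|A_2(t,X(t))|\le Ct^{q-\beta-\lambda}$. For small $t$ and $s=t^N$ we can thus write
$$\zeta(t)=\zeta_0+\kappa(t-s)\int_{t-s}^tK(t-t')\,dW(t')+\zeta_1,\qquad \E|\zeta_1|\le Ct^{q-\beta-\lambda}s^\beta,$$
with $\zeta_0$ measurable with respect to $\mathcal F_{t-s}$. Given $\mathcal F_{t-s}$, the middle term is Gaussian with standard deviation at least $C^{-1}t^{q+N\theta}$. With $u=t^{q+N\theta+\e}$ we obtain
$$\P(|\zeta(t)|<r(t))\le C(r(t)+u)\,t^{-q-N\theta}+u^{-1}\E|\zeta_1|\le Ct^\e .$$
So the set $E=\{t:|\zeta(t)|<r(t)\}$ satisfies $\int_Edt/t<\infty$ a.s., and hence $|E\cap[0,t]|=o(t)$ as $t\to0$. As $c$ increases and $g_\beta$ decreases,
$$0\le\varphi(t)-y(t)\le c(t)\,g_{1+\beta}\big(|E\cap[0,t]|\big)=o(\varphi(t)).$$
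Thus $\tau_0:=\inf\{t>0:y(t)<\varphi(t)/2\}\wedge1$ is a.s.\ positive. On $[0,\tau_0]$ the process $X$ solves the original equation, and $y\ge\varphi/2$. Since $A$ is Lipschitz uniformly on $[t_0,1]$ for each $t_0>0$, Picard iteration on the events $\{\tau_0\ge t_0\}$ continues this solution to $[0,1]$.
\end{proof}

\section{Application to Examples}

Let $\L\subset\R^d$ be open and bounded, and let $p\ge2$. For $\sigma:\L\times\R\to U$ we consider the noise
\begin{equation}\label{nem}
(B(v)u)(\xi):=\<\sigma(\xi,v(\xi)),u\>_U,\qquad\xi\in\L .
\end{equation}
The spaces $L^p(\L)$ and $W_0^{1,p}(\L)$ are $2$-smooth. The corresponding spaces $\mathcal R(U;V)$ are $L^p(\L;U)$ and $W_0^{1,p}(\L;U)$, with equivalent norms (cf.\ \cite{NVW}).

\subsection{Time-fractional porous medium equation}

Let $\Psi:\R\to\R$ be continuous and non-decreasing, with $r\Psi(r)\ge c|r|^p-C$ and $|\Psi(r)|\le C(1+|r|^{p-1})$ for some $c,C>0$. Take $V=L^p(\L)$, $H=W_0^{1,2}(\L)^*$ and $A=-\Delta\Psi$.

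\begin{thm}\label{Th4}
Let $\gamma<\beta+\frac12$ and $x\in H$. Then Theorem \ref{Th1} applies to
$$\partial_t^\beta(X-x)=\Delta\Psi(X)+\partial_t^\gamma\int_0^tB(s,X)\,dW .$$
If $\Psi$ is strictly increasing and $B$ is given by \eqref{nem} with a Carath\'eodory function $\sigma$ such that $\|\sigma(\xi,r)\|_U\le C(1+|r|)$, then this equation has a martingale solution.
\end{thm}
\begin{proof}
Conditions $(H1)$--$(H4)$ with $\alpha=p$ are verified in \cite[Section 3.1]{LRS18}. The embedding $V\subset H$ is compact and $(B1)$ is clear. In $(B2)$, the functions $d_n=(\Psi(v_n)-\Psi(v))(v_n-v)$ tend to $0$ in $L^1(\L)$. Strict monotonicity gives $v_n\to v$ in measure. Since $|v_n|^p\le C(1+|v|^p+d_n)$, we get $v_n\to v$ in $L^p(\L)$, and so $B(v_n)\to B(v)$. Now apply Theorem \ref{Th2}.
\end{proof}

\subsection{Time-fractional $p$-Laplace equation}

Let $\mathbf a(t,\xi,\zeta)\in\R^d$ be measurable, and continuous and monotone in $\zeta\in\R^d$, with
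$$\mathbf a(t,\xi,\zeta)\cdot\zeta\ge c|\zeta|^p-C,\qquad|\mathbf a(t,\xi,\zeta)|\le C(1+|\zeta|^{p-1}).$$
The model case is $\mathbf a=|\zeta|^{p-2}\zeta$. With $V=W_0^{1,p}(\L)$ and $H=L^2(\L)$, the operator $A(t,v)=-\mathrm{div}\,\mathbf a(t,\cdot,\nabla v)$ satisfies $(H1)$--$(H4)$ with $\alpha=p$, so Theorem \ref{Th1} applies. For nonlinear noise we assume the following.
\begin{enumerate}
\item[$(\Sigma)$] $\sigma(\cdot,0)\in W_0^{1,p}(\L;U)$, and $\partial_r\sigma$ is bounded and Lipschitz on $\L\times\R$.
\end{enumerate}

\begin{thm}\label{Th5}
Suppose that $(\Sigma)$ holds, and consider
\begin{equation}\label{SPLE}
\partial_t^\beta(X-x)=\mathrm{div}\,\mathbf a(t,\cdot,\nabla X)+\partial_t^\gamma\int_0^t\<\sigma(\cdot,X),dW\>_U,\qquad x\in L^2(\L).
\end{equation}

$(i)$ For every $\gamma<\beta+\frac12$ there is a martingale solution.

$(ii)$ Let $\gamma=1$ and $\beta\in(\frac12,1)$. Then there is a unique solution on every stochastic basis. The solutions $X,Y$ with initial values $x,y$ satisfy
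\begin{equation}\label{contr}
\E\int_\L(X(t)-Y(t))_+\,d\xi\le\int_\L(x-y)_+\,d\xi\quad\text{for a.e. }t\in[0,T].
\end{equation}
In particular, $x\le y$ implies $X\le Y$.
\end{thm}
\begin{proof}
Condition $(\Sigma)$ gives $(B1)$, and $B$ is Lipschitz from $H$ to $L_{HS}(U;H)$. So Theorem \ref{Th2} yields $(i)$, and for $(ii)$ it suffices to prove \eqref{contr} for any two solutions on the same basis.

Now $K=g_\beta$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega\times[0,T]\times\L)$, and $\mathcal V:=L^p(\Omega\times[0,T];V)$. As in \eqref{BDG}, $I_J$ has norm at most $C\|J\|_{L^2(0,T)}$ on these spaces, for $q\ge2$. Fix a smooth probability density $\rho$ supported in $[1,2]$. For small $h$ put
$$\rho_h:=h^{-1}\rho(\cdot/h),\quad K_h:=\rho_h*K,\quad\bar f:=\rho_h*f,\quad h_1:=h^{2\eta},\quad\ell:=h_1^\eta .$$
Then $h<h_1<\ell$, $I_{K_h}=g_\beta*I_{\rho_h}$, and $\|K-K_h\|_{L^2}\le Ch^{2\eta}$ by \eqref{J}. Constants below do not depend on $h$.

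\textbf{Step 1}: Regularization of the noise. Define $X':=X+G_X$ by
$$G_X=I_{K_h-K_{h_1}}\big[\overline{\sigma(X')}\big]-I_{K-K_{h_1}}[\sigma(X)].$$
The bar contains a delay $h$, so this can be solved step by step in $\mathcal V$. By $(B1)$ and \eqref{apriori} we have $\|G_X\|_{\mathcal V}\le Ch_1^{2\eta}(1+\|G_X\|_{\mathcal V})$. Hence $\|G_X\|_{\mathcal V}\le C\ell^2$ for small $h$. With $\Delta_X:=\overline{\sigma(X')}-\sigma(X)$ we also have
$$G_X=I_{K_h-K_{h_1}}[\Delta_X]+I_{K_h-K}[\sigma(X)],\qquad\|\Delta_X\|_2\le C\|G_X\|_2+Ch^{2\eta},$$
where the inequality uses \eqref{apriori}. Therefore $\|\Delta_X\|_2\le Ch_1$. Adding $G_X$ to the equation for $X$ gives
$$X'=x+g_\beta*\big(-A(X)+I_{\rho_h}\big[\overline{\sigma(X')}\big]+e_X\big),\qquad e_X:=-I_{\rho_{h_1}}[\Delta_X],\quad\|e_X\|_2\le Ch_1^{1/2}.$$

Define $Y'$ in the same way. Put $Z:=X'-Y'$ and $b:=\int_0^1\partial_r\sigma(\cdot,Y'+\lambda Z)\,d\lambda$. By $(\Sigma)$, $b$ is bounded and $\|\nabla b\|_p\le C$. With $\Xi[f]:=I_{\rho_h}[\overline{bf}]$ and $e:=e_X-e_Y$ we have
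\begin{equation}\label{Z}
Z=x-y+g_\beta*\big(-A(X)+A(Y)+\Xi[Z]+e\big).
\end{equation}
By the stochastic Fubini theorem, at a.e.\ $\xi$,
$$\Xi[f](t)=\int_0^t\kappa(t,s)f(s)\,ds,\qquad\kappa(t,s):=\int\rho_h(t-t')\rho_h(t'-s)\<b(s),dW(t')\>_U .$$
The kernel $\kappa$ vanishes unless $2h\le t-s\le4h$. Given $\mathcal F_s$, it is a centred Gaussian variable with variance at most $Ch^{-3}$.

\textbf{Step 2}: The weight. Define, again step by step,
$$\hat z:=1+I_{K_h-K_\ell}[\overline{bz}],\qquad z:=\Theta(\hat z)\in[\tfrac12,\tfrac32].$$
Since $|\nabla z|\le|\nabla\hat z|$, we have $\|\nabla z\|_p\le C\ell^{2\eta}(\|\nabla b\|_p+\|\nabla z\|_p)$. Hence $\|\nabla z\|_p\le C\ell^{2\eta}$.

For each $q\ge2$ we have $\E|\hat z(t,\xi)-1|^q\le C_q\ell^{2\eta q}$. Taking $q$ large gives $\P(|\hat z(t,\xi)-1|>\frac12)\le Ch^2$. Moreover, $\hat z$ is absolutely continuous in $t$ with $\|\partial_t\hat z\|_2\le Ch^{-1}$. By the Cauchy--Schwarz inequality, $\|\partial_t(z-\hat z)\|_1\le C$. Consequently
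\begin{equation}\label{z}
z=1+g_\beta*(\Xi[z]+e_z),\qquad e_z:=g_{1-\beta}*\partial_t(z-\hat z)-I_{\rho_\ell}[\overline{bz}],\quad\|e_z\|_1\le C\ell^{-1/2}.
\end{equation}

\textbf{Step 3}: The entropy inequality. For $t<0$ put $Z=x-y$ and $z=1$. Let
$$\phi(r):=\int_0^r\min(s_+/\ell,1)\,ds,\qquad\phi_0(r):=\phi(r)-r\phi'(r)\in[-\ell/2,0],$$
and put $v:=Z/z$, $\Phi:=z\phi(v)$. Then $Z_+-\ell\le\Phi\le Z_+$. The quantity
\begin{align*}
\mathcal B(t,s)&:=\Phi(s)-\phi'(v(t))Z(s)-\phi_0(v(t))z(s)\\
&\phantom{:}=z(s)\big[\phi(v(s))-\phi(v(t))-\phi'(v(t))(v(s)-v(t))\big]
\end{align*}
satisfies $0\le\mathcal B(t,s)\le2|Z(s)|+\ell$. Its definition gives the two identities
\begin{align}
\phi'(v)D_\e Z+\phi_0(v)D_\e z&=D_\e\Phi+\int_\e^\infty\mathcal B(t,t-a)\nu(a)\,da,\label{id1}\\
\phi'(v)\Xi[Z]+\phi_0(v)\Xi[z]&=\int_0^t\kappa(t,s)\big(\Phi(s)-\mathcal B(t,s)\big)\,ds .\label{id2}
\end{align}
Note that $\phi'(v)\in\mathcal V$. Indeed, $|\phi'(v)|\le2|Z|/\ell$ and
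\begin{equation}\label{grad}
\nabla\phi'(v)=(\ell z)^{-1}\1_{\{0<v<\ell\}}(\nabla Z-v\nabla z).
\end{equation}

Let $\mathcal I(t):=\E\int_\L\Phi(t)\,d\xi-\int_\L\phi(x-y)\,d\xi$, which vanishes for $t<0$. Integrate \eqref{id1} over $\Omega\times\L$, and for $\e<2h$ keep only $a\in[2h,4h]$ with $a\le t$ in the last term. We compute the left-hand side from \eqref{Z}, \eqref{z} and \eqref{March}. We then use \eqref{id2} and $\E[\kappa(t,s)\Phi(s)]=0$. As $\e\to0$, up to a term which tends to zero in $L^1(0,T)$,
$$D_\e\mathcal I\le T_1+T_2+T_3,$$
where
\begin{align*}
T_1&=-\E\<A(X)-A(Y),\phi'(v)\>,\qquad T_2=\E\int_\L(|e|+\ell|e_z|)\,d\xi,\\
T_3&=-\E\int_\L\int_{(t-4h)_+}^{(t-2h)_+}\mathcal B(t,s)\big(\kappa(t,s)+\nu(t-s)\big)\,ds\,d\xi .
\end{align*}
The function $\mathbf A:=\mathbf a(\nabla X)-\mathbf a(\nabla Y)$ satisfies $\mathbf A\cdot\nabla(X-Y)\ge0$ and $\|\mathbf A\|_{p'}\le C$. So \eqref{grad} gives
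$$\|(T_1)_+\|_{L^1}\le C\big(\ell^{-1}\|G_X-G_Y\|_{\mathcal V}+\|\nabla z\|_p\big)\le C(\ell+\ell^{2\eta}).$$
By Steps 1 and 2, $\|T_2\|_{L^1}\le C(h_1^{1/2}+\ell^{1/2})$. In $T_3$ we have $\nu(t-s)\ge\nu(4h)=c\,h^{-1-\beta}$, while $\kappa$ has conditional standard deviation at most $Ch^{-3/2}$. The upper bound for $\mathcal B(t,s)$ is $\mathcal F_s$-measurable, so the Gaussian tail estimate gives
$$\|(T_3)_+\|_{L^1}\le C(1+\|Z\|_1)\,h^{-1/2}\exp(-c\,h^{1-2\beta}).$$
This tends to zero because $\beta>\frac12$.

Finally, convolve the inequality with $g_\beta\ge0$ and let $\e\to0$. Since $g_\beta*D_\e\mathcal I=\mu_\e*\mathcal I\to\mathcal I$, we obtain $\mathcal I\le g_\beta*\sum_i(T_i)_+$. As $h\to0$, the right-hand side tends to $0$ in $L^1(0,T)$, and $\Phi\to(X-Y)_+$ in $L^1(\Omega\times[0,T]\times\L)$. As $\phi(x-y)\le(x-y)_+$, this proves \eqref{contr}.
\end{proof}

\begin{rem}
Theorem \ref{Th1} needs neither $\alpha\ge2$ nor compactness. So it also covers the fast diffusion and singular $p$-Laplace equations, that is, the two examples above with $1<p<2$ and $p\ge\frac{2d}{d+2}$, for noise of the form \eqref{affine} and all $\gamma<\beta+\frac12$.
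\end{rem}

\end{document}
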